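\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Kn}{\mathrm{K}_{\mathrm{num}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HH}{HH}
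\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\MF}{MF}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Families of Fano threefolds of arbitrary Picard rank]{Derived categories of families of Fano threefolds of arbitrary Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of a smooth fibration $X/S$ with fibers in any of the 88 families of rational Fano threefolds has an $S$-linear semiorthogonal decomposition into twisted derived categories of orbifolds of relative dimension at most~2, with exactly one exception. We also identify the two components left undescribed by Kuznetsov in relative Picard rank~1, and prove that they are indecomposable.
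\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over an algebraically closed field of characteristic zero, smooth Fano threefolds form 105 deformation families, which we number as in~\cite{MM}. We call {\sf rational} the 88 families other than
\begin{center}
1-1, \dots, 1-5, 1-7, 1-11, 1-12, 1-13, 2-1, 2-2, 2-3, 2-5, 2-6, 2-8, 2-11, 3-1.
\end{center}
The derived category of a member of a rational family splits into derived categories of points and curves. For a smooth fibration $X/S$ in such threefolds, for instance for a threefold over a non-closed field, monodromy can destroy these splittings, and one asks what remains.

Kuznetsov~\cite{K22} studied this question for the 14 types of fibrations of relative Picard rank~1. For twelve types he decomposed $\bD(X)$ into twisted derived categories of \'etale coverings of~$S$ and of curves over~$S$. The other two types are $\sX_{3,3}$ (family 2-12, three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$) and $\sX_{1,1,1,1}$ (family 4-1, a divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$). For these, \cite[Theorem~1.7]{K22} gives a decomposition
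\begin{equation}\label{eq:kuz}
\bD(X)=\langle \cA,\bD(S),\bD(S',\beta')\rangle ,
\end{equation}
where $S'\to S$ is \'etale of degree 2 or~4, and $\cA$ is described only after base change to~$S'$. Whether a decomposition with geometric components exists was left open. The goal of this paper is to settle both cases and to remove the assumption on the Picard rank.

An {\sf orbifold over $S$} is a smooth proper Deligne--Mumford $S$-stack whose coarse space is projective over $S$ and whose geometric fibers have trivial generic stabilizers. An $S$-linear semiorthogonal decomposition is {\sf geometric} if every component is $S$-linearly equivalent to $\bD(\cY,\beta)$ for a connected orbifold $\cY$ over~$S$ and a class $\beta\in\Br(\cY)$. It is {\sf schematic} if all the $\cY$ are schemes. Its {\sf dimension} is the largest of the numbers $\dim(\cY/S)$.

\begin{theorem}\label{thm:main}
Let $X/S$ be a smooth Fano fibration with fibers in a rational family.
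\begin{enumerate}
\item Unless $X/S$ has type $\sX_{3,3}$ and relative Picard rank~$1$, the category $\bD(X)$ has a geometric decomposition of dimension at most~$2$.
\item If $X/S$ has type $\sX_{3,3}$ and relative Picard rank~$1$, then $\bD(X)$ has no geometric decomposition, of any dimension, with more than one component.
\end{enumerate}
\end{theorem}

We can also say when curves suffice. Five families, described in \S\ref{sec:special}, play a special role. In the families 2-12, 3-3 and 3-9 monodromy permutes two distinguished divisor classes. In the families 4-1 and 4-2 it permutes a distinguished basis of the Picard group, which has rank~4. Let $S'\to S$ be the corresponding \'etale covering of degree 2 or~4. If this covering \emph{has no section}, we say that $X/S$ is of {\sf quartic type} (for 2-12, 3-3, 3-9) or of {\sf elliptic type} (for 4-1, 4-2).

\begin{theorem}\label{thm:curves}
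Let $X/S$ be as in Theorem~\textup{\ref{thm:main}}, and assume that the fibers are not products of~$\PP^1$ with a del Pezzo surface of degree at most~$4$.
\begin{enumerate}
\item If $X/S$ is of neither elliptic nor quartic type, then $\bD(X)$ has a schematic decomposition of dimension at most~$1$.
\item If $X/S$ is of elliptic type, then $\bD(X)$ has a geometric decomposition of dimension~$1$, but no schematic decomposition of dimension at most~$1$.
\item If $X/S$ is of quartic type, then $\bD(X)$ has no geometric decomposition of dimension at most~$1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the four excluded families $\bD(X)$ consists of two twisted derived categories of a del Pezzo surface fibration (see~\cite{AB} for such surfaces over a field). We do not determine when these two components can be replaced by components of smaller dimension.
\end{remark}

The next two theorems identify the category $\cA$ in~\eqref{eq:kuz}. We write $\sqrt{Y,\Delta}$ for the square root stack of $Y$ along a divisor~$\Delta$.

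\begin{theorem}\label{thm:x1111}
Let $X/S$ have type $\sX_{1,1,1,1}$. There are a smooth projective curve $C/S$ of genus~$1$, a divisor $\Delta\subset C$ isomorphic over $S$ to the cubic resolvent of the quartic covering $S'\to S$, and a $2$-torsion class $\beta\in\Br(\cC)$ on $\cC=\sqrt{C,\Delta}$, such that
\[
\cA\simeq\bD(\cC,\beta).
\]
The embedding into $\bD(X)$ is given by a twisted vector bundle of rank~$2$ on $X\times_S\cC$. If the relative Picard rank is~$1$, then $\cA$ is $S$-linearly indecomposable, and $\bD(X)$ has no schematic decomposition with more than one component.
\end{theorem}

\begin{theorem}\label{thm:quartic}
Let $X/S$ be of quartic type. Then $\bD(X)$ has an $S$-linear decomposition into twisted derived categories of \'etale coverings of $S$ and one more component~$\cA$, which for type $\sX_{3,3}$ is the one in~\eqref{eq:kuz}, with the following properties.
\begin{enumerate}
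\item There are a $\PP^2$-fibration $P/S$, a smooth family of quartic curves $\Gamma\subset P$, and Brauer classes $\gamma$ on $\sqrt{P,\Gamma}$ and $\alpha$ on $S'$, such that
\[
\bD(\sqrt{P,\Gamma},\gamma)=\langle\cA,\bD(S',\alpha)\rangle .
\]
\item Every geometric fiber of $\cA$ is the category of graded matrix factorizations of a plane quartic, and has exactly eight nonzero proper admissible subcategories.
\item The category $\cA$ is $S$-linearly indecomposable, and is not a twisted derived category of an orbifold.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:griffiths}
In both cases of \cite[Theorem~1.7]{K22} the category $\cA$ is a relative Griffiths component in the sense of \cite[Definition~A.1]{K22}.
\end{corollary}

The proofs draw on several earlier ideas. The geometric fibers of the categories $\cA$ are gluings of a curve with exceptional objects. Gluings with one object are the augmented curves of Alexeev and Kuznetsov~\cite{AK}, who noted that in genus~1 they are stacky curves. Their relation to matrix factorizations in genus~3 is due to Orlov~\cite{Or} and Toda~\cite{To}. To pass from fibers to families we use a descent version of the reconstruction argument of Bondal and Orlov~\cite{BO}; see~\cite{Ka,IO} for reconstruction of orbifolds and~\cite{An} for twisted forms of derived categories. The proof of Theorem~\ref{thm:curves}(iii) combines the method of Bernardara and Bolognesi~\cite{BB} with the quadratic twist argument of Benoist and Wittenberg~\cite{BW}, which underlies the irrationality of forms of $\sX_{3,3}$ proved in~\cite{KP}.

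\medskip
The paper is organized as follows. In \S\ref{sec:linear} we discuss monodromy and gluing, and prove the descent result. In \S\ref{sec:closed} we find all decompositions of the geometric fibers of the categories~$\cA$. In \S\ref{sec:special} we treat the five special families, and in \S\ref{sec:obstructions} we prove the non-existence statements. In \S\ref{sec:others} we deal with the other families and assemble the proofs.

\medskip
\noindent{\bf Conventions.}
The base $S$ is a connected scheme of finite type over a field of characteristic zero, and $s_0$ is a geometric point of~$S$. Brauer classes are classes of Azumaya algebras. All functors are derived. We write $\bD(X)$ for the category of perfect complexes; for regular $S$ this is the bounded derived category used in~\cite{K22}. The functors we construct have perfect kernels, so our decompositions extend to bounded derived categories for any~$S$. Linear categories and functors are enhanced, as in~\cite{Pe19}, and $\bS$ denotes the relative Serre functor.

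\section{Linear categories and root stacks}\label{sec:linear}

\subsection{Monodromy action on the Grothendieck group}

Let $X/S$ be a smooth Fano threefold fibration. By \cite[\S2.1]{K22}, the group $\pi_1(S,s_0)$ acts on $\Pic(X_{s_0})$ through a finite group $\rG$ preserving the canonical class and the nef cone. Let $T\to S$ be the connected Galois covering with group~$\rG$. Over $T$ the Picard groups of all geometric fibers are identified, together with their nef cones.

A $\rG$-invariant class $h$ gives a line bundle $\cO(h)$ on $X$, twisted by a Brauer class of~$S$ \cite[\S\S2.2--2.3]{K22}. Full faithfulness, semiorthogonality and fullness can be checked on geometric fibers \cite[Proposition~3.3]{K22}. In particular, a twisted object which is exceptional on all fibers generates an $S$-linear subcategory of the form $\bD(S,\alpha)$. In decompositions we denote this subcategory by the object itself.

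A {\sf block} is a finite $\rG$-invariant set of divisor classes whose line bundles are mutually orthogonal on every geometric fiber. A block corresponds to a finite \'etale covering $S_1\to S$ with a tautological divisor class on $X\times_SS_1$, so it gives an $S$-linear admissible subcategory $\bD(S_1,\alpha)\subset\bD(X)$.

Let $\Lambda=\Kn(X_{s_0})$ be the numerical Grothendieck group, with its Euler form~$\chi$. By the hard Lefschetz theorem $\Lambda_\QQ$ is spanned by line bundles, so $\rG$ acts on $\Lambda_\QQ$ by isometries.

\begin{lemma}\label{lem:monodromy}
\begin{enumerate}
\item Let $S_1\to S$ be finite \'etale, and let $F$ be a perfect complex on $X\times_SS_1$ twisted by a class from~$S_1$. Then the map $s\mapsto[F_s]\in\Lambda$ on the fiber of $S_1$ over $s_0$ is $\pi_1(S,s_0)$-equivariant.
\item If $\cB$ is a component of an $S$-linear decomposition of $\bD(X)$, then $\Kn(\cB_{s_0})_\QQ$ is $\rG$-invariant, and the rank of $\Kn(\cB_s)$ does not depend on~$s$.
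\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection functor onto~$\cB$. For $h,h'\in\Pic(X_{s_0})$ the numbers $\chi(\cO(h),F_s)$ and $\chi(\cO(h),\Pi_s\cO(h'))$ are locally constant on $T\times_SS_1$ and on~$T$, respectively. The first fact gives~(i). The second shows that $\Pi_s$ induces a constant projector of $\Lambda_\QQ$ commuting with~$\rG$.
\end{proof}

\subsection{Gluing}

Let $\cT=\langle\cT_1,\cT_2\rangle$ be an $S$-linear decomposition with admissible components. Its {\sf gluing functor} $\cT_2\to\cT_1$ is the restriction of the right adjoint to the embedding of~$\cT_1$. The category $\cT$ is recovered from this functor, every $S$-linear functor arises in this way, and the construction commutes with base change (cf.\ \cite[\S4]{KL}). Composing the gluing functor with equivalences does not change~$\cT$.

Let $X\to Y$ be the blowup of a smooth curve $\Gamma/S$ in a smooth threefold $Y/S$, with exceptional divisor $i\colon E\to X$ and projection $q\colon E\to\Gamma$. Then
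\begin{equation}\label{eq:blowup}
\bD(X)=\langle\bD(\Gamma),\bD(Y)\rangle .
\end{equation}
Here the first embedding is $F\mapsto i_*q^*F\otimes\cO(E)$, and its right adjoint is $q_*i^*[-1]$. So the gluing functor is the restriction to~$\Gamma$, shifted by $[-1]$.

Let $\cY=\sqrt{Y,\Delta}$, where $Y$ and $\Delta$ are smooth over $S$. Let $i\colon\tilde\Delta\to\cY$ be the tautological divisor and $q\colon\tilde\Delta\to\Delta$ the projection. For $\beta\in\Br(Y)$ there are decompositions \cite{IU,BLS}
\begin{equation}\label{eq:root}
\bD(\cY,\beta)=\langle\bD(\Delta,\beta),\bD(Y,\beta)\rangle=\langle\bD(Y,\beta),\bD(\Delta,\beta)\rangle .
\end{equation}
In the first one $\bD(\Delta,\beta)$ is embedded by $F\mapsto i_*q^*F\otimes\cO(\tilde\Delta)$, and the gluing functor is again the restriction shifted by $[-1]$. In the second one it is embedded by $i_*q^*$, and the gluing functor is the pushforward.

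\subsection{Forms of root stacks}

\begin{proposition}\label{prop:descent}
Let $\cT$ be a smooth and proper $S$-linear category, and let $f\colon T\to S$ be a connected finite \'etale Galois covering. Assume there is a $T$-linear equivalence
\[
\cT_T\simeq\bD(\cY',\beta'),\qquad \cY'=\sqrt{Y',\Delta'},
\]
where $Y'/T$ is smooth and projective with connected fibers, $\Delta'$ is a divisor smooth over~$T$, and $2K_{Y'/T}+\Delta'$ is relatively ample or antiample. Then $Y'$, $\Delta'$, $\beta'$ and the equivalence descend to~$S$, so that $\cT\simeq\bD(\sqrt{Y,\Delta},\beta)$.
\end{proposition}

\begin{proof}
Let $d=\dim(Y'/T)$. Choose the sign so that $L=\omega_{\cY'/T}^{\pm1}$ is ample, and set $\Theta=(\bS_\cT[-d])^{\pm1}$. Then $\Theta_T$ is the tensor product with~$L$. The stabilizers of $\cY'$ act faithfully on~$L$.

\emph{Step 1: the Galois group preserves vector bundles.}
A Galois element $g$ induces equivalences $\Phi$ between the twisted derived categories of geometric fibers of~$\cY'$. They commute with Serre functors, hence with $-\otimes L$. Let $y$ be a closed point of the target fiber, let $Q$ be the sum of the one or two simple sheaves at~$y$, and put $F=\Phi^{-1}(Q)$. Since $F\otimes L\cong F$, the support of $F$ is finite. The indecomposable summands of $F$ are permuted transitively by $-\otimes L$, so the support is one point.

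Let $\cH^a$ and $\cH^b$ be the lowest and the highest cohomology sheaves of~$F$. Both are invariant under $-\otimes L$, so every simple sheaf at this point is a subsheaf of $\cH^a$ and a quotient of~$\cH^b$. This gives a nonzero morphism $F\to F[a-b]$. As $Q$ has no negative self-extensions, $a=b$.

Thus, for a nonzero twisted vector bundle $V'$ on the source, $\Hom^\bullet(\Phi(V'),Q)=\Hom^\bullet(V',F)$ is nonzero and lives in one degree, independent of~$V'$. This space is dual to the derived fiber of $\Phi(V')$ at~$y$. Since $\cY'$ is connected, it follows that $g^*$ takes vector bundles on $\cY'$ to vector bundles shifted by some integer~$n(g)$. The map $n$ is a homomorphism from a finite group to~$\ZZ$, hence is zero.

\emph{Step 2: the stack and the Brauer class.}
Take a nonzero twisted vector bundle $V'$ on~$\cY'$ and set $V=f_*V'\in\cT$. By Step~1, $V_T=\bigoplus_gg^*V'$ is a vector bundle. Consider the graded $\cO_S$-algebra
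\[
R=\bigoplus_{n\ge0}\cH^0\big(\cHom_S(V,\Theta^nV)\big)
\]
and its center~$Z$. The algebra $R_T$ consists of the sections of the sheaves $\cEnd(V_T)\otimes L^n$. These sections generate the sheaves for $n\gg0$, so $Z_T$ consists of the sections of the~$L^n$. By \cite[\S2.4]{AH}, the stack
\[
\cY=\big[(\Spec_SZ\setminus\{Z_{>0}=0\})/\mathbb{G}_{\mathrm m}\big]
\]
therefore satisfies $\cY_T\cong\cY'$. Its coarse space $Y=\Proj_SZ$ is a form of~$Y'$. The divisors $\Delta'$ and $\tilde\Delta'$ are the branch and ramification divisors of $\cY'\to Y'$, so they descend, and $\cY=\sqrt{Y,\Delta}$. The algebra $R$ defines a sheaf of algebras $\cR$ on $\cY$ with $\cR_T\cong\cEnd(V_T)$. So $\cR$ is an Azumaya algebra; let $\beta$ be its class.

\emph{Step 3: the equivalence.}
The algebra $\bigoplus_{n\ge0}\cHom_S(V,\Theta^nV)$ has no negative cohomology, so it receives a morphism from~$R$. Hence $F\mapsto\bigoplus_{n\in\ZZ}\cHom_S(V,\Theta^nF)$ is an $S$-linear functor from $\cT$ to complexes of graded $R$-modules, and so to complexes of $\cR$-modules on~$\cY$. After base change to $T$ it becomes the Morita equivalence $F\mapsto V_T^\vee\otimes F$. Therefore it is an equivalence onto $\bD(\cY,\beta)$.
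\end{proof}

\section{Residual categories over an algebraically closed field}\label{sec:closed}

In this section the base is an algebraically closed field $\kk$ of characteristic zero.

\subsection{Jacobians}

We identify the Jacobian of a curve with the group of numerically trivial classes in its Grothendieck group. The next lemma is a variant of results of~\cite{BB}.

\begin{lemma}\label{lem:jacobian}
Let $\cT$ be an admissible subcategory in the derived category of a smooth projective variety. Assume it has a decomposition into exceptional objects and $\bD(\Gamma)$, where $\Gamma$ is a connected curve of positive genus. Then in any decomposition of $\cT$ exactly one component has nonzero odd Hochschild homology. If this component is $\bD(C)$ for a connected curve~$C$, the right adjoint $\cT\to\bD(\Gamma)$ induces an isomorphism $\Jac(C)\cong\Jac(\Gamma)$ of principally polarized abelian varieties.
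\end{lemma}

\begin{proof}
We may assume $\kk=\mathbb{C}$. By \cite[\S5]{Pe22}, the odd topological $K$-group of an admissible subcategory carries a Hodge structure and an Euler form. Its complexification is the odd Hochschild homology, and a semiorthogonal decomposition induces a semiorthogonal direct sum decomposition. For $\cT$ this group is $H^1(\Gamma,\ZZ)$ with the intersection form. This form is skew-symmetric, so the direct sum is orthogonal and splits $\Jac(\Gamma)$ as a principally polarized abelian variety. Both claims follow because the theta divisor is irreducible.
\end{proof}

\subsection{Root stacks over curves of genus 1}

The next lemma is a special case of results of Elagin~\cite{El}; see also~\cite{Ro}. We include a short proof, based on an argument of Kawatani and Okawa~\cite{KO}.

\begin{lemma}\label{lem:elliptic}
Let $\cC=\sqrt{C,\Delta}$ with $C$ of genus~$1$. In any decomposition $\bD(\cC)=\langle\cB_1,\cB_2\rangle$ one of the components is generated by a set of simple sheaves supported at distinct stacky points. In particular, every exceptional object is a shift of a simple sheaf at a stacky point.
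\end{lemma}

\begin{proof}
The bundle $\omega_\cC$ has a section $z$ with divisor~$\tilde\Delta$. In a decomposition triangle $F_2\to F\to F_1$, the product of the connecting morphism with $z$ lies in
\[
\Hom(F_1,F_2\otimes\omega_\cC[1])=\Hom(F_2,F_1)^\vee=0 .
\]
So the triangle splits away from~$\tilde\Delta$. Taking $F=\cO_y$ with $y\notin\tilde\Delta$, we see that $\cO_y$ lies in one of the components. Taking $F=\cO$, we see that one component contains an object with full support, and by semiorthogonality it contains all such~$\cO_y$. The other component $\cB$ is then supported on $\tilde\Delta$, and $\Kn(\cB)$ does not contain the class $[\cO_y]$.

Since $\cC$ is a smooth curve, $\cB$ is generated by the indecomposable sheaves it contains, and these sheaves generate a subcategory closed under cokernels. An indecomposable sheaf of length at least~2 at a stacky point has a quotient of class $[\cO_y]$, namely the cokernel of a local coordinate of~$C$. The sum of the two simple sheaves at a stacky point also has class $[\cO_y]$. So neither lies in~$\cB$.
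\end{proof}

\subsection{Matrix factorizations of a plane quartic}

Let $\Gamma=\{\varphi(x,y,z)=0\}$ be a smooth plane quartic, and let $\cM=\MF^{\mathrm{gr}}(\varphi)$. We use the following standard facts (see \cite{Or} and \cite[\S2]{To}). The grading shift satisfies $(4)\cong[2]$, and $\bS\cong(1)[1]$; in particular $\bS^4\cong[6]$. Put $F_j=\kk(-j)[j]$, where $\kk$ is the stabilized residue field. The Koszul resolution gives
\begin{equation}\label{eq:homs}
F_{j+4}\cong F_j[2],\qquad \Hom^\bullet(F_i,F_{i+j})\cong\textstyle\bigwedge^j\kk^3\quad\text{in degree $0$, for $0\le j\le3$}.
\end{equation}
Thus the $F_j$ are exceptional, and $\bS$ permutes them cyclically up to shift. The pair $(\chi(F_i,F_{i+j}),\chi(F_{i+j},F_i))$ is equal to
\begin{equation}\label{eq:pairings}
(1,1),\quad(3,1),\quad(3,3),\quad(1,3)\qquad\text{for $j=0,1,2,3$.}
\end{equation}
In particular, the classes of $F_0,\dots,F_3$ are pairwise non-proportional.

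\begin{lemma}[cf.\ \cite{To}]\label{lem:toda}
The category $\cM$ is the gluing of $\bD(\Gamma)$ and $\bD(\kk)$ along a line bundle.
\end{lemma}

\begin{proof}
By Orlov's theorem~\cite{Or}, $\cM=\langle\bS F_0,\bD(\Gamma)\rangle=\langle\bD(\Gamma),F_0\rangle$. The gluing object $L\in\bD(\Gamma)$ fits into a triangle $L\to F_0\to\bS F_0$. By~\eqref{eq:homs} we have $\Hom^\bullet(\bS F_0,F_0)=\kk^3[-2]$, so
\[
\Hom^\bullet(L,L)=\Hom^\bullet(L,F_0)=\kk\oplus\kk^3[-1].
\]
On a curve of genus~3 such an object is a shifted line bundle.
\end{proof}

The lemma and~\eqref{eq:blowup} embed $\cM$ into the derived category of a blowup of~$\PP^3$. The lemma also shows that an enhanced autoequivalence of $\cM$ which fixes every object up to isomorphism is trivial: its kernel on $\bD(\Gamma)$ is the diagonal, and the automorphisms of $L$ are scalars. So $\bS\cong(1)[1]$ as enhanced functors.

\begin{proposition}\label{prop:mf}
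In any decomposition of $\cM$ with two nonzero components, one component is generated by some~$F_j$. Hence every exceptional object is a shift of some~$F_j$, and the nonzero proper admissible subcategories are $\langle F_j\rangle$ and $F_j^\perp$ for $j\in\ZZ/4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jacobian}, one component $\cB$ has no odd Hochschild homology. Let $\iota$ be its embedding. Multiplication by $x$ is a morphism of enhanced functors $\mathrm{id}\to(1)\cong\bS[-1]$. Its restriction to $\cB$ lies in
\[
\Hom(\iota,\bS\iota[-1])=\Hom(\mathrm{id}_\cB,\bS_\cB[-1])=\HH_1(\cB)=0 .
\]
The same applies to $y$ and~$z$. So $x,y,z$ act by zero on every $F\in\cB$. Taking three successive cones, we see that $F$ is a direct summand of its tensor product with the Koszul complex of $(x,y,z)$. This tensor product is isomorphic to $F/(x,y,z)F$. For a minimal factorization $F$ the latter has zero differential, so it is a direct sum of shifts of the~$F_j$. Hence every indecomposable object of $\cB$ is a shift of some~$F_j$.

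Suppose $\cB$ contains two of the $F_j$ with different indices modulo~4. Applying a power of~$\bS$, we may assume that it contains $F_0$ and $F_j$ with $j\in\{1,2\}$. Let $N\in\cB$ be the cone of a nonzero morphism $F_0\to F_j$. The space $\Hom^\bullet(F_0,F_j)$ lives in degree~0 and $\Hom^\bullet(F_j,F_0)$ in degree~2, so $\Hom(N,N)=\kk$. On the other hand, $\chi(N,N)=2-3-\chi(F_j,F_0)<0$. So $N$ is indecomposable and not exceptional, a contradiction. For the last statement note that ${}^\perp(\bS F_j)=F_j^\perp$.
\end{proof}

\section{The five special families}\label{sec:special}

We will use the following lemma to extend contractions of fibers to families.

\begin{lemma}\label{lem:contraction}
Let $X/S$ be a smooth Fano threefold fibration. A $\rG$-invariant face of the Mori cone of $X_{s_0}$ defines an $S$-morphism $\sigma\colon X\to Y$, with $Y/S$ flat and projective, whose geometric fibers are the contractions of this face. If each $\sigma_s$ is the blowup of a smooth threefold in a smooth equidimensional center, then $\sigma$ is the blowup of a center smooth over~$S$.
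\end{lemma}

\begin{proof}
A multiple of an invariant nef class supporting the face is represented by a line bundle~$L$. By Kodaira vanishing, the algebra of relative sections of the powers of $L$ is flat and commutes with base change. Let $Y$ be its $\Proj$.

In the second situation the class of the exceptional divisor $E_s$ is invariant and $H^\bullet(X_s,\cO(E_s))$ is one-dimensional. So the $E_s$ form a relative Cartier divisor~$E$. For $n\ge0$ the sheaves $\cO(-nE_s)$ have no higher direct images under $\sigma_s$, hence $\sigma_*\cO(-nE)$ commutes with base change. For $n=1$ it is therefore the ideal of a subscheme smooth over~$S$, and in general it is the $n$-th power of this ideal.
\end{proof}

\subsection{Forms of $\sX_{1,1,1,1}$}

\begin{lemma}\label{lem:fm}
Let $\Gamma/T$ be a smooth projective curve of genus~$1$. Let $M_1,\dots,M_r$ be line bundles on $\Gamma$ of the same degree~$e$, twisted by classes from~$T$ and pairwise non-isomorphic on each geometric fiber. Then the gluing of $\bD(\Gamma)$ with $\bigoplus_j\bD(T,\alpha_j)$ along the functors $F\mapsto M_j\otimes F$ is equivalent to $\bD(\sqrt{C,\Delta},\beta)$. Here $C=\Pic^e_{\Gamma/T}$ and $\Delta$ is the union of the sections $[M_j]$. The structure sheaf of a non-stacky point $[M]$ corresponds to the line bundle $M$ on a fiber of~$\Gamma$.
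\end{lemma}

\begin{proof}
The twisted Poincar\'e bundle gives an equivalence $\bD(C,\beta)\simeq\bD(\Gamma)$. Its restriction to the section $[M_j]$ differs from $M_j$ by a twisted line bundle on~$T$. So the gluing functor becomes the pushforward $\bD(\Delta,\beta)\to\bD(C,\beta)$, and we apply~\eqref{eq:root}.
\end{proof}

Let $X/S$ have type $\sX_{1,1,1,1}$, with any monodromy. The group $\rG$ permutes the point classes $h_1,\dots,h_4$ of the factors, which generate the nef cone. They form a block, and the category $\cA$ in~\eqref{eq:kuz} is the orthogonal $\langle\cO,\cO(h_1),\dots,\cO(h_4)\rangle^\perp$.

\begin{proposition}\label{prop:x1111}
We have $\cA\simeq\bD(\cC,\beta)$, with $\cC$, $\beta$ and the kernel as in Theorem~\textup{\ref{thm:x1111}}. If $\rG$ is transitive on the $h_i$, then $\cA$ is $S$-linearly indecomposable.
\end{proposition}

\begin{proof}
Put $H'=h_1+h_2+h_3$. The projection to the first three factors presents $X_T$ as the blowup of a $(\PP^1)^3$-fibration $Y/T$ along a curve $\Gamma$ of genus~1. On each fiber $\Gamma$ is the intersection of two divisors of class~$H'$, and the exceptional divisor is $E=H'-h_4$. Let $j$ run over $1,2,3$. Twisting and mutating the collection used in \cite[\S7.1]{K22}, we get
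\[
\bD(Y)=\langle\{\cO(-H'-h_j)\},\cO(-H'),\cO,\{\cO(h_j)\}\rangle .
\]
By~\eqref{eq:blowup},
\[
\bD(X_T)=\langle\cA',\cO(-H'),\cO,\{\cO(h_j)\}\rangle,\qquad\cA'=\langle\bD(\Gamma),\{\cO(-H'-h_j)\}\rangle .
\]
Mutate $\cA'$ to the right through $\cO(-H')$, and then move $\cO(-H')$ to the right end, where it becomes $\cO(h_4)$. This identifies $\cA'$ with $\cA_T$.

The gluing objects of $\cA'$ are the restrictions of $\cO(-H'-h_j)$ to $\Gamma$, of degree~$-8$. They are pairwise non-isomorphic on every fiber, because by the Koszul resolution $\cO_\Gamma(h_j-h_k)$ is acyclic for $j\ne k$. Lemma~\ref{lem:fm} and Proposition~\ref{prop:descent} now give $\cA\simeq\bD(\cC,\beta)$, where $\cC=\sqrt{C,\Delta}$ and $\Delta$ is \'etale of degree~3 over~$S$.

We compute the kernel on a geometric fiber. A non-stacky point corresponds to a line bundle $M$ of degree $-8$ on~$\Gamma$. Its image $\cF_M\in\cA_s$ is the universal extension
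\[
0\to\cO(-H')^{\oplus2}\to\cF_M\to i_*q^*M\otimes\cO(E)\to0 ,
\]
given by the two sections of $M^{-1}(-H')$. This pencil has no base points, so $\cF_M$ is a vector bundle of rank~2, with $c_1(\cF_M)=E-2H'=K_X$.

The mutation of $\cO(-H'-h_3)$ is a shift of $\cO(-h_1-h_2)$. By symmetry all six bundles $\cO(-h_k-h_l)$, $1\le k<l\le4$, lie in~$\cA_s$. By Lemma~\ref{lem:elliptic} they are shifts of the six simple sheaves at the stacky points. The Koszul resolution of $X_s$ gives $H^\bullet(\cO(h_1+h_2-h_3-h_4))=\kk[-1]$. So complementary pairs of indices correspond to the two simple sheaves at one point, with equal shifts.

Thus the fiber of the kernel at a stacky point is a shift of $\cO(-h_1-h_2)\oplus\cO(-h_3-h_4)$, up to renumbering. Since $\cC$ is connected, the kernel is a twisted vector bundle $\cF$ of rank~2. This also identifies $\Delta$ with the scheme of partitions of the $h_i$ into two pairs, which is the cubic resolvent. The line bundle $\det\cF\otimes\omega_{X/S}^{-1}$ is trivial on the fibers of $X\times_S\cC\to\cC$. So it descends to a $\beta^{\pm2}$-twisted line bundle on $\cC$, and $\beta^2=1$.

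Finally, let $\cA=\langle\cB_1,\cB_2\rangle$ be $S$-linear with nonzero components. By Lemmas~\ref{lem:elliptic} and~\ref{lem:monodromy}, both components are nonzero at~$s_0$. One of them is generated there by a set of bundles $\cO(-h_k-h_l)$ containing no complementary pair. The span of their classes contains none of the other classes of this form, so the set is $\rG$-invariant. But a transitive subgroup of $\mathfrak{S}_4$ contains the Klein group or a 4-cycle, so it moves every pair of indices to its complement. This is a contradiction.
\end{proof}

\subsection{Conic bundles}\label{ss:conic}

Let $(P,M)$ be either $(\PP^2,2\ell)$, where $\ell$ is the class of a line, or $(\PP^1\times\PP^1,a+b)$, where $a,b$ are the rulings. Let $\Gamma\in|2M|$ be smooth and put $\cP=\sqrt{P,\Gamma}$. The line bundle $\xi=\cO(\tilde\Gamma-M)$ has order~2, and it is orthogonal to $\cO$ on both sides because $\cO_P(-M)$ is acyclic. The same notation makes sense for a family of such pairs over a base $T$ on which the classes $\ell$, or $a$ and $b$, are defined. For $\alpha\in\Br(T)$ we define $\cA_\cP$ by
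\[
\bD(\cP,\alpha)=\langle\cA_\cP,\cO,\xi\rangle .
\]

\begin{lemma}\label{lem:root}
\begin{enumerate}
\item The category $\cA_\cP$ is the gluing, along the restriction functor, of $\bD(\Gamma,\alpha)$ with $\langle\cO(-2\ell)\rangle$, respectively with $\langle\cO(-2a-b),\cO(-a-2b)\rangle$.
\item If $P=\PP^2$, then every geometric fiber of $\cA_\cP$ is equivalent to $\cM$. The gluing objects $G_\cO,G_\xi\in\cA_\cP$ of $\cO$ and $\xi$ are, on every fiber, shifts of $F_j$ and $F_{j+2}$ for some~$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\xi\otimes\omega_\cP\cong\cO(K_P+M)$ on the fibers. So mutations identify $\cA_\cP$ with $\langle\cO(K_P+M),\cO\rangle^\perp$. Now (i) follows from~\eqref{eq:root} and the full collections
\[
\langle\cO(-2\ell),\cO(-\ell),\cO\rangle,\qquad\langle\cO(-2a-b),\cO(-a-2b),\cO(-a-b),\cO\rangle .
\]
The first claim of (ii) follows from (i) and Lemma~\ref{lem:toda}. For $\lambda,\mu\in\{\cO,\xi\}$ there is a triangle $G_\lambda\to\lambda\to\bS_\cP\lambda$. Hence $\Hom^\bullet(G_\lambda,G_\mu)$ is the cone of
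\[
H^\bullet(\cP,\lambda\otimes\mu\otimes\xi(\ell))[-2]\to\Hom^\bullet(\lambda,\mu).
\]
The left side is $0$ for $\lambda=\mu$ and $\kk^3[-2]$ otherwise. So $G_\cO$ and $G_\xi$ are exceptional, and both Euler pairings between them equal~$-3$. We conclude by Proposition~\ref{prop:mf} and~\eqref{eq:pairings}.
\end{proof}

Three of the special families are conic bundles $\pi\colon X\to P$ with discriminant~$\Gamma$.
\begin{itemize}
\item A threefold in the family 3-3 is a divisor of multidegree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$. Here $P=\PP^2$, and $h_1,h_2$ denote the point classes of the first two factors.
\item A threefold in the family 3-9 (with $P=\PP^2$) or 4-2 (with $P=\PP^1\times\PP^1$) is the blowup of $\PP_P(\cO\oplus\cO(M))$ along the curve $\Gamma$, placed in a section with normal bundle $\cO(M)$. Here $h_1,h_2$ denote the two disjoint sections of $\pi$ with normal bundle $\cO(-M)$.
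\end{itemize}
In each case $\pi^{-1}(\Gamma)=E_1+E_2$, where
\[
E_1=M+h_1-h_2,\qquad E_2=M+h_2-h_1 .
\]
Contracting $E_i$ presents $X$ as the blowup of a copy of $\Gamma$ in a $\PP^1$-bundle $Y_i\to P$, and $h_i$ is the pullback of a class of relative degree~1 on~$Y_i$.

The nef cone is generated by $h_1,h_2,\ell$ for the family 3-3. For the other two it is generated by the nef cone of $P$ and the big classes $M+h_1$, $M+h_2$, $M+h_1+h_2$. So monodromy preserves the pullback of the nef cone of $P$ and the set $\{h_1,h_2\}$. This set defines the covering $S'\to S$ for 3-3 and 3-9. For 4-2 we use the basis $\{h_1,h_2,a,b\}$.

Now let $X/S$ be a fibration with such fibers. Lemma~\ref{lem:contraction} gives a conic bundle $\pi\colon X\to P$ over~$S$. The classes $-h_1,-h_2$ form a block in the orthogonal of $\pi^*\bD(P)$. We define $\cK$ and $\cA$ by
\begin{equation}\label{eq:conic}
\bD(X)=\langle\cK,\pi^*\bD(P)\rangle,\qquad\cK=\langle\cA,\{\cO(-h_1),\cO(-h_2)\}\rangle .
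\end{equation}
The category $\bD(P)$ is generated by three blocks.

\begin{proposition}\label{prop:conic}
For the families \textup{3-3} and \textup{3-9}, the category $\cK$ is a twisted derived category of the root stack of a $\PP^2$-fibration over $S$ along a smooth quartic, and $\cA_T\simeq\cA_\cP$. For the family \textup{4-2}, the category $\cA$ is a twisted derived category of the root stack of a curve of genus~$1$ over $S$ along an \'etale divisor of degree~$2$.
\end{proposition}

\begin{proof}
Over $T$ we apply~\eqref{eq:blowup} to $X_T\to Y_1$ and get
\[
\cK_T=\langle\bD(\Gamma),\cO(-h_1)\otimes\bD(P_T,\alpha)\rangle ,
\]
with $\alpha\in\Br(T)$. The gluing functor is the shifted restriction followed by a line bundle twist. Comparing with~\eqref{eq:root}, we obtain $\cK_T\simeq\bD(\cP,\alpha)$, where $\cO(-h_1)$ corresponds to~$\cO$. On a fiber, $\cO(-h_2)$ is the unique non-split extension of $\cO_{E_1}(E_1-h_1-M)$ by $\cO(-h_1-M)$. So it corresponds to the non-split extension of $\cO_{\tilde\Gamma}(\tilde\Gamma-M)$ by $\cO(-M)$, which is~$\xi$. Hence $\cA_T\simeq\cA_\cP$.

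If the fibers of $P$ are planes, then $2K_P+\Gamma$ is antiample, and Proposition~\ref{prop:descent} applies to~$\cK$. (This description of $\cK$ also follows from \cite[\S3.6]{K08}.) Otherwise $\Gamma$ has genus~1. The two gluing bundles of Lemma~\ref{lem:root}(i) have degree $-6$, and they are non-isomorphic because $\cO_\Gamma(a-b)$ is acyclic. We apply Lemma~\ref{lem:fm} and Proposition~\ref{prop:descent} to~$\cA$.
\end{proof}

\subsection{Forms of $\sX_{3,3}$}\label{ss:x33}

Over an algebraically closed field such a threefold is defined by a trilinear form $\upsilon(p,x_1,x_2)$ on $\kk^3\times\kk^4\times\kk^4$. Since $X$ is smooth, the curve $\Gamma=\{\det\upsilon(p,-,-)=0\}$ is a smooth plane quartic. The left and right kernels $v_1(p)$, $v_2(p)$ embed $\Gamma$ into the two copies of $\PP^3$, and the $i$-th projection of $X$ is the blowup of $v_i(\Gamma)$. Let $E_i$ be its exceptional divisor and $h_i$ the pullback of the hyperplane class.

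\begin{proposition}\label{prop:x33}
Theorem~\textup{\ref{thm:quartic}(i)} holds for type $\sX_{3,3}$ with connected~$S'$. The geometric fibers of $\cA$ are equivalent to~$\cM$, and $\cA_{S'}$ contains a twisted object whose fibers at the two points over $s_0$ are shifts of $F_j$ and $F_{j+2}$.
\end{proposition}

\begin{proof}
Write $f\colon S'\to S$. The scheme $X_{S'}$ is the blowup of a $\PP^3$-fibration along a curve~$\Gamma'$. By~\eqref{eq:blowup},
\[
\bD(X_{S'})=\langle\cA',\cO(-h_1),\cO,\cO(h_1)\rangle,\qquad\cA'=\langle\bD(\Gamma'),\cO(-2h_1)\rangle .
\]
As in Proposition~\ref{prop:x1111}, the mutation through $\cO(-h_1)$ identifies $\cA'$ with $\cA_{S'}$. It takes $\cO(-2h_1)$ to a shift of the twisted bundle $\cE_1$ with fibers $T_{\PP^3}(-2h_1)$. Let $\bD(S',\alpha)$ be the category generated by $\cE_1$, and let $\cE_2\in\cA_{S'}$ be the Galois conjugate of~$\cE_1$.

The gluing object is a twisted line bundle on $\Gamma'$. So $\cA_{S'}$ is the gluing of $\bD(\Gamma',\alpha)$ and $\bD(S',\alpha)$ along the pullback. Let $\Gamma'\subset P'$ be the relative canonical embedding and put $\cP'=\sqrt{P',\Gamma'}$. Lemma~\ref{lem:root}(i) gives an $S'$-linear equivalence
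\[
\Xi\colon\cA_{S'}\to\cA_{\cP'}\subset\bD(\cP',\alpha).
\]

On a fiber, $\cE_1$ and $\cE_2$ are non-isomorphic exceptional bundles, and $\chi(\cE_1,\cE_2)=\chi(\cE_2,\cE_1)$ by symmetry. By Proposition~\ref{prop:mf} and~\eqref{eq:pairings}, they are shifts of $F_j$ and $F_{j+2}$. So after composing $\Xi$ with a power of~$\bS$, we may assume that at one geometric point of $S'$ it takes $\cE_1,\cE_2$ to shifts of $G_\cO,G_\xi$. By~\eqref{eq:pairings}, two exceptional objects of $\cM$ agree up to shift if and only if both Euler pairings between them are $\pm1$. This condition is open and closed on~$S'$, so it holds everywhere. Hence $\Xi$ takes the $S'$-linear subcategories generated by $\cE_1,\cE_2$ to those generated by $G_\cO,G_\xi$.

Let $\cK$ be the $S$-linear gluing of $\cA$ and $\bD(S',\alpha)$ along the functor
\[
\bD(S',\alpha)\simeq\langle\cE_1\rangle\subset\cA_{S'}\xrightarrow{\ f_*\ }\cA .
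\]
Then $\cK_{S'}$ is the gluing of $\cA_{S'}$ with $\langle\cE_1\rangle\oplus\langle\cE_2\rangle$ along the two inclusions. Likewise, $\bD(\cP',\alpha)$ is the gluing of $\cA_{\cP'}$ with $\langle G_\cO\rangle\oplus\langle G_\xi\rangle$ along the two inclusions. Thus $\cK_{S'}\simeq\bD(\cP',\alpha)$, and Proposition~\ref{prop:descent} applies to~$\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:quartic}}]
The decomposition of $\bD(X)$ is~\eqref{eq:kuz} or~\eqref{eq:conic}. Part~(i) is contained in Propositions~\ref{prop:conic} and~\ref{prop:x33}. Part~(ii) follows from these, Lemma~\ref{lem:root} and Proposition~\ref{prop:mf}.

In all three families $\cA_{S'}$ contains a twisted object whose fibers over $s_0$ are shifts of $F_j$ and $F_{j+2}$. For 3-3 and 3-9 it is the gluing object of $\cO(-h_1)$. By Lemma~\ref{lem:monodromy}(i), the nontrivial element of $\rG$ takes $[F_j]$ to $\pm[F_{j+2}]$. Being an isometry of $\Kn(\cA_{s_0})_\QQ$, it commutes with the Serre operator. So no class $[F_i]$ spans an invariant line.

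On the other hand, by Proposition~\ref{prop:mf} and Lemma~\ref{lem:monodromy}(ii), a nontrivial $S$-linear decomposition of $\cA$ would be nontrivial at~$s_0$ and would produce such a line. So $\cA$ is indecomposable. Finally, $\bS^4\cong[6]$ on the fibers of $\cA$, whereas on a twisted orbifold of dimension $d$ the functor $\bS^4$ takes a vector bundle to a vector bundle shifted by~$4d$.
\end{proof}

\section{Obstructions to geometric decompositions}\label{sec:obstructions}

\subsection{Components of dimension at least 2}

\begin{proposition}\label{prop:dim}
Assume that $X/S$ has relative Picard rank~$1$ and that $(-K_{X_{s_0}})^3$ does not divide~$8$. Then every geometric decomposition of $\bD(X)$ with more than one component has dimension at most~$1$.
\end{proposition}

\begin{proof}
Put $H=-K_{X_{s_0}}$. The space $N=\Lambda_\QQ^\rG$ has dimension~4. By Lemma~\ref{lem:monodromy} it is the semiorthogonal direct sum of subspaces $N_i$, one for each component $\bD(\cY_i,\beta_i)$. Let $d_i=\dim(\cY_i/S)$. Take a nonzero twisted vector bundle $V$ on $\cY_i$, and a relatively ample line bundle $L$ on its coarse space. The classes of the $V\otimes L^n$ lie in~$N_i$. Under the map
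\[
u\mapsto\big(m\mapsto\chi(V,u\otimes L^m)\big)
\]
they go to the translates of a polynomial of degree~$d_i$. So $\dim N_i\ge d_i+1$.

Suppose some $d_i\ge2$. Then there are exactly two components, of dimensions 2 and~0. After a mutation we may assume that the surface comes first, so $\dim N_1=3$ and $\dim N_2=1$. The above map identifies $N_1$ with the polynomials of degree at most~2, and $-\otimes L$ with the translation, which is a single Jordan block. The Serre operator $-\otimes\omega$ of $N_1$ commutes with it and preserves leading coefficients. Hence the Serre operator is unipotent, and its inverse has trace~3.

The second component is given by a connected \'etale covering, of degree~$n$ say. Its fiber at $s_0$ is generated by $n$ orthogonal exceptional objects of the same rank~$r$. The sum $v$ of their classes spans $N_2$, has rank $nr$, and satisfies $\chi(v,v)=n$. The inverse Serre operator of $N$ is $u\mapsto-u(H)$, with trace~$-4$. Composing its restriction to $N_1$ with the projection along $v$ gives the inverse Serre operator of~$N_1$. Therefore
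\[
-4=3-\chi(v,v(H))/n .
\]
The cubic polynomial $p(t)=\chi(v,v(tH))$ has leading coefficient $n^2r^2H^3/6$, and $p(-1-t)=-p(t)$ by Serre duality. Hence $p(1)=3p(0)+n^2r^2H^3/2$. Together these equalities give $nr^2H^3=8$, a contradiction.
\end{proof}

The proposition applies to $\sX_{3,3}$ and $\sX_{1,1,1,1}$, whose degrees are 20 and~24.

\subsection{Fibrations of elliptic type}

\begin{proposition}\label{prop:parity}
If $X/S$ is of elliptic type, then $\bD(X)$ has no schematic decomposition of dimension at most~$1$.
\end{proposition}

\begin{proof}
A subgroup of $\mathfrak{S}_4$ without a common fixed point contains a double transposition~$w$. Replacing $S$ by $T/\langle w\rangle$, we may assume $\rG=\{1,w\}$. The trace of $w$ on the Picard group is~0, so its trace on $\Lambda_\QQ$ is~2.

The lattice $\Lambda$ is generated by line bundles and by sheaves of dimension at most~1. The class of such a sheaf is determined by its curve class and its Euler characteristic, which can be any integer. Curve classes form the lattice dual to the Picard group, since $X_{s_0}$ is a blowup of a toric threefold. Hence $w\Lambda=\Lambda$.

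Suppose there is a decomposition with components $\bD(Y_i,\beta_i)$, where $Y_i$ are schemes and $\dim(Y_i/S)\le1$. Then $\Lambda=\bigoplus_Z\Kn(Z)$, where $Z$ runs over the connected components of the fibers $(Y_i)_{s_0}$. Let $Y_i\to S_i\to S$ be the Stein factorization. With $V$ and $L$ as in the previous proof, the objects $V$ and $V\otimes L$ give complexes on $X\times_SS_i$ whose fibers span the spaces $\Kn(Z)_\QQ$. By Lemma~\ref{lem:monodromy}(i), $w$ permutes the summands $\Kn(Z)$, and acts trivially on each summand that it preserves.

As $h^{1,2}(X_{s_0})=1$, additivity of Hochschild homology shows that exactly one $Z=Z_0$ is a curve of positive genus, and its genus is~1. The summand $\Kn(Z_0)$ is preserved and contributes~2 to the trace. So no other summand is preserved, and
\[
\Lambda=\Kn(Z_0)\oplus\Lambda'\oplus w\Lambda'
\]
for some sublattice~$\Lambda'$. The invariant class $[\cO]$ therefore equals $c+u+wu$ with $c\in\Kn(Z_0)$ and $u\in\Lambda'$. Since $\chi(c,c)=0$, we get
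\[
1=\chi(\cO,\cO)=2\chi(c,u)+2\chi(u,c)+2\chi(u,u+wu),
\]
which is impossible.
\end{proof}

\subsection{Fibrations of quartic type}

Over an algebraically closed field, a threefold $X$ in one of the families 2-12, 3-3, 3-9 has two divisors $E_1,E_2$ ruled over the same plane quartic $\Gamma$; see \S\ref{ss:conic} and \S\ref{ss:x33}. Let $\Psi_k=q_{k*}i_k^*[-1]\colon\bD(X)\to\bD(\Gamma)$ be the right adjoint functors from~\eqref{eq:blowup}.

\begin{lemma}\label{lem:sign}
On numerically trivial classes in $K_0(X)$ we have $\Psi_2=-\Psi_1$.
\end{lemma}

\begin{proof}
Let $l_p$ be the fiber of $E_1$ over $p\in\Gamma$. By~\eqref{eq:blowup}, the numerically trivial classes are generated by the differences of the classes of $\cO_{l_p}(-1)$ for general~$p$. We have $\Psi_1(\cO_{l_p}(-1))=\cO_p$. The determinant of $\Psi_2(\cO_{l_p}(-1))$ is $\cO(-\delta_p)$, where $\delta_p$ is the image in $\Gamma$ of the divisor $E_2|_{l_p}$. So it suffices to show that the class of $\delta_p-p$ is constant.

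For the conic bundles $\delta_p=p$. For $\sX_{3,3}$, the divisor $\delta_p$ is the zero scheme of the section
\[
p'\mapsto\upsilon(-,v_1(p),v_2(p'))
\]
of $(\kk^3)^\vee\otimes v_2^*\cO(1)$. This linear form vanishes at $p$ and at~$p'$. The linear forms with this property span a line subbundle $\omega_\Gamma^{-1}(p)\subset(\kk^3)^\vee\otimes\cO_\Gamma$. Hence $\cO(\delta_p)\cong v_2^*\cO(1)\otimes\omega_\Gamma^{-1}(p)$.
\end{proof}

\begin{proposition}\label{prop:twist}
If $X/S$ is of quartic type, then $\bD(X)$ has no geometric decomposition of dimension at most~$1$.
\end{proposition}

\begin{proof}
Suppose such a decomposition exists. Over an algebraically closed field an orbifold curve has trivial Brauer group, and its derived category decomposes into that of the coarse curve and exceptional objects~\cite{IU}. So by Lemma~\ref{lem:jacobian} there is a component $\bD(\cC,\beta)$ whose coarse curve $C/S$ has connected fibers of genus~3.

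Over $S'$ the divisor $E_1$ and the curve $\Gamma'/S'$ over which it is ruled are defined. Consider the composition
\[
\bD(\cC_{S'},\beta)\to\bD(X_{S'})\xrightarrow{\ \Psi_1\ }\bD(\Gamma').
\]
The determinant of its kernel gives a morphism $\cC_{S'}\to\Pic_{\Gamma'/S'}$. It factors through $C_{S'}$ and induces a homomorphism $u\colon\Jac(C_{S'})\to\Jac(\Gamma')$. By Lemma~\ref{lem:jacobian}, $u$ is an isomorphism of principally polarized abelian varieties at every geometric point $s'$ of~$S'$.

The fibers of $\Gamma'$ are not hyperelliptic. By the precise form of the Torelli theorem~\cite{Se}, there is a unique sign $\varepsilon(s')$ such that $\varepsilon(s')u_{s'}$ is induced by an isomorphism of curves. The scheme $\mathrm{Isom}(C_{S'},\Gamma')$ is finite over~$S'$, so the loci $\varepsilon=1$ and $\varepsilon=-1$ are closed. By Lemma~\ref{lem:sign}, $\varepsilon$ takes opposite values at the two points over~$s_0$. Hence the double covering $S'$ is disconnected, and so it has a section. This contradicts the assumption.
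\end{proof}

\section{The other families}\label{sec:others}

In this section we call a smooth projective fibration $X/S$ {\sf split} if $\bD(X)$ has a schematic decomposition of dimension at most~1. By the blowup formula, the blowup of a split threefold fibration in a center smooth over $S$ is split.

\subsection{Projective bundles and quadric fibrations}

\begin{lemma}\label{lem:p1}
Let $X\to Z$ be a smooth $\PP^1$-fibration over a del Pezzo surface fibration $Z/S$, with a monodromy invariant divisor class of degree~$1$ on its fibers. Then $\bD(X)=\langle\bD(Z),\bD(Z,\alpha)\rangle$ with $\alpha\in\Br(S)$. If the fibers of $Z/S$ are $\PP^2$, $\PP^1\times\PP^1$, or have degree $5$ or~$6$, then $X/S$ is split.
\end{lemma}

\begin{proof}
The decomposition is given by $\cO$ and the twisted line bundle of the given class. For the listed surfaces $\bD(Z)$ has an $S$-linear decomposition into twisted derived categories of \'etale coverings of~$S$. It consists of three blocks in the first two cases; see \cite{K21} for degree~6 and \cite{Xie} for degree~5. Twisting this decomposition by $\alpha$ gives one for $\bD(Z,\alpha)$.
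\end{proof}

\begin{lemma}\label{lem:quadric}
Let $Y\to B$ be a morphism from a smooth projective threefold to a smooth projective curve over~$S$. Assume that on geometric fibers it is a quadric surface fibration, with a relative hyperplane class given by a line bundle $\cO(h)$ on $Y$ twisted by some $\alpha\in\Br(S)$. Then $Y/S$ is split.
\end{lemma}

\begin{proof}
We have $Y\subset\PP_B(V)$ for a twisted vector bundle $V$ of rank~4. The even Clifford algebra $\cB_0$ of this fibration is untwisted. The kernel of the functor $\bD(B,\cB_0)\to\bD(Y)$ of \cite[\S4]{K08} is a cokernel of Clifford multiplication, and this definition makes sense for twisted~$V$. So \cite[Theorem~4.2]{K08}, applied on geometric fibers, gives a decomposition of $\bD(Y)$ into three twisted derived categories: one of $\cB_0$-modules and two of~$B$.

Since the threefolds $Y_s$ are smooth, the quadrics have corank at most~1 and the discriminant divisors are reduced. Hence the center of $\cB_0$ defines a curve smooth over~$S$, on which $\cB_0$ is an Azumaya algebra \cite[\S3.5]{K08}.
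\end{proof}

\subsection{Invariant contractions}

We use the classification~\cite{MM} and the lists of all extremal rays in \cite{Ma95,Ma24}. The type of an extremal contraction is constant in a smooth family, apart from the two types that contract a quadric surface to a point \cite[Theorem~3.47]{Mo}. Apply this over $T$, where every ray is invariant and the nef cone is constant. It follows that the set of rays whose contraction is a smooth blowup of a member of a given Fano family is $\rG$-invariant.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:curves}(i)}]
We use induction on the geometric Picard rank~$\rho$. If the relative Picard rank is~1, then $X/S$ is one of the twelve types shown to be split in \cite[Theorems~1.1, 1.3, 1.5]{K22}. So assume that the relative Picard rank is at least~2. Lemma~\ref{lem:contraction} is used throughout.

\emph{The case $\rho=2$.} Here $\rG$ is trivial. A threefold in one of the families 2-24, 2-32, 2-34, 2-35, 2-36 is a $\PP^1$-bundle over $\PP^2$, so Lemma~\ref{lem:p1} applies. A threefold in the family 2-18 is a quadric fibration, so Lemma~\ref{lem:quadric} applies. In every other rational family the threefold is the blowup of a smooth curve in $\PP^3$, in a quadric, or in a del Pezzo threefold of degree 4 or~5, and we use induction.

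\emph{Invariant blowups.} In each family in the left column below there is exactly one extremal ray whose contraction is a smooth blowup of a member of the family in the right column.
\begin{center}
\begin{tabular}{l|l}
$X$ & target\\\hline
3-4 & 2-18\\
3-7, 3-20 & 2-32\\
3-6, 3-18 & 2-33\\
3-5, 3-8, 3-11, 3-12, 3-15, 3-21, 3-22, 3-24, 3-26, 3-28 & 2-34\\
3-14, 3-16, 3-23, 3-29, 3-30 & 2-35\\
4-4 & 3-19\\
4-5 & 3-21\\
4-9 & 3-25\\
4-3, 4-6, 4-8, 4-10, 4-13 & 3-27\\
4-11 & 3-28\\
5-2 & 4-12
\end{tabular}
\end{center}
In five more families there are several rays with the indicated target. They span an invariant face, whose contraction is the smooth blowup in the last column.
\begin{center}
\begin{tabular}{l|c|c|l}
$X$ & rays & target & contraction of the face\\\hline
3-10 & 2 & 2-29 & two disjoint conics on a quadric\\
3-19 & 2 & 2-30 & two points on a quadric\\
4-7 & 2 & 3-24 & two disjoint curves on 2-32\\
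4-12 & 2 & 3-30 & two disjoint curves on 2-33\\
5-1 & 3 & 4-4 & three disjoint curves on 2-29
\end{tabular}
\end{center}
The threefolds obtained by these contractions lie in rational families that are not special, so induction applies.

\emph{Projective bundles.} The families 3-17, 3-25 and 3-31 have a unique extremal ray giving a $\PP^1$-bundle, with base $\PP^1\times\PP^1$. An invariant class of relative degree~1 is the hyperplane class of $\PP^2$, the hyperplane class of $\PP^3$, or the exceptional section, respectively. For the product of $\PP^1$ with a del Pezzo surface of degree at most~6, the projection to the surface is the only extremal contraction of fiber type, and the point class of $\PP^1$ is invariant. In degrees 6 and~5 these are the families 5-3 and~6-1. Lemma~\ref{lem:p1} applies to all five families.

\emph{The families \textup{3-13} and \textup{3-27}.} The Mori cone has three rays, and $\rG$ fixes one of them because the relative Picard rank is at least~2. For 3-13 its contraction is a smooth blowup of 2-32. For 3-27 it is the projection along a factor of $(\PP^1)^3$, and Lemma~\ref{lem:p1} applies.

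\emph{The family \textup{3-2}.} The Mori cone has three rays. One gives a conic bundle over $\PP^1\times\PP^1$. The other two are the rulings of a divisor $\PP^1\times\PP^1$, which is a bisection of the conic bundle. The two induced maps to $\PP^1$ are del Pezzo fibrations of degrees 3 and~6, so $\rG$ is trivial. The bisection meets a general sextic fiber in two disjoint $(-1)$-curves. Contracting this ruling is a smooth blowup of an extremal del Pezzo fibration of degree~8, which is a quadric fibration by~\cite{Mo}. Lemma~\ref{lem:quadric} applies.

\emph{The special families.} By assumption $\rG$ fixes one of the distinguished classes. If it fixes some $h_i$, then a fibration in the family 3-3, 3-9, 4-1, 4-2 is a smooth blowup of one in the family 2-34, 2-36, 3-27, 3-31, respectively.

It remains to consider the family 4-2 when $\rG$ fixes $a$ and~$b$. The invariant nef class $h_1+h_2+M+a$ contracts each of the sections $h_1,h_2$ along the ruling on which $a$ is trivial. This is a smooth blowup $X\to Y$. The class $a$ makes the fibers of $Y/S$ into extremal del Pezzo fibrations of degree~8, with invariant relative hyperplane class $h_1+h_2+M$. Lemma~\ref{lem:quadric} applies once more.
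\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:curves}(ii), (iii)}]
For elliptic type the decomposition is~\eqref{eq:kuz} or~\eqref{eq:conic}; it is geometric of dimension~1 by Propositions~\ref{prop:x1111} and~\ref{prop:conic}. The negative statements are Propositions~\ref{prop:parity} and~\ref{prop:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
For products of $\PP^1$ with a del Pezzo surface of degree at most~4, part~(i) follows from Lemma~\ref{lem:p1}. For the families 3-3 and 3-9 it follows from~\eqref{eq:conic} and Proposition~\ref{prop:conic}. In all other cases it follows from Theorem~\ref{thm:curves}. Part~(ii) is the combination of Propositions~\ref{prop:dim} and~\ref{prop:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:x1111}}]
Combine Propositions~\ref{prop:x1111}, \ref{prop:dim} and~\ref{prop:parity}.
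\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:griffiths}}]
In both cases $\cA$ is $S$-linearly indecomposable. By \cite[Proposition~A.3]{K22}, an indecomposable component that is not a Griffiths component is either a twisted derived category of an \'etale covering, or the derived category of a curve of positive genus over~$S$. Geometric fibers of the first kind have no odd Hochschild homology, and those of the second kind have no exceptional objects. The geometric fibers of $\cA$ have both.
\end{proof}

\begin{thebibliography}{Ma95}

\bibitem[AH]{AH} D.~Abramovich, B.~Hassett, \emph{Stable varieties with a twist}, in: Classification of algebraic varieties, Eur. Math. Soc., 2011.

\bibitem[AK]{AK} V.~Alexeev, A.~Kuznetsov, \emph{Augmentations, reduced ideal point gluings and compact type degenerations of curves}, arXiv:2509.12429.

\bibitem[An]{An} B.~Antieau, \emph{\'Etale twists in noncommutative algebraic geometry and the twisted Brauer space}, arXiv:1211.6161.

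\bibitem[AB]{AB} A.~Auel, M.~Bernardara, \emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. Lond. Math. Soc. 117 (2018).

\bibitem[BW]{BW} O.~Benoist, O.~Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebr. Geom. 7 (2020).

\bibitem[BLS]{BLS} D.~Bergh, V.~Lunts, O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. 22 (2016).

\bibitem[BB]{BB} M.~Bernardara, M.~Bolognesi, \emph{Categorical representability and intermediate Jacobians of Fano threefolds}, arXiv:1103.3591.

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).

\bibitem[El]{El} A.~Elagin, \emph{Thick subcategories on weighted projective curves and nilpotent representations of quivers}, arXiv:2407.01207.

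\bibitem[IU]{IU} A.~Ishii, K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).

\bibitem[IO]{IO} D.~Ito, N.~Olander, \emph{Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer}, arXiv:2609.28867.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Francia's flip and derived categories}, arXiv:math/0111041.

\bibitem[KO]{KO} K.~Kawatani, S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[K08]{K08} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[K21]{K21} A.~Kuznetsov, \emph{Derived categories of families of sextic del Pezzo surfaces}, Int. Math. Res. Not. (2021).

\bibitem[K22]{K22} A.~Kuznetsov, \emph{Derived categories of families of Fano threefolds}, arXiv:2202.12345.

\bibitem[KL]{KL} A.~Kuznetsov, V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

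\bibitem[KP]{KP} A.~Kuznetsov, Yu.~Prokhorov, \emph{Rationality over non-closed fields of Fano threefolds with higher geometric Picard rank}, arXiv:2103.02934.

\bibitem[Ma95]{Ma95} K.~Matsuki, \emph{Weyl groups and birational transformations among minimal models}, Mem. Amer. Math. Soc. 116 (1995).

\bibitem[Ma24]{Ma24} K.~Matsuki, \emph{Addendum/Erratum to the paper ``Weyl groups and birational transformations among minimal models''}, arXiv:2401.13431.

\bibitem[Mo]{Mo} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[MM]{MM} S.~Mori, S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. 36 (1981); erratum, 110 (2003).

\bibitem[Or]{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry, vol.~II, Progr. Math. 270, 2009.

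\bibitem[Pe19]{Pe19} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. 350 (2019).

\bibitem[Pe22]{Pe22} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. 158 (2022).

\bibitem[Ro]{Ro} A.-A.~Robotis, \emph{Admissible subcategories of noncommutative curves}, arXiv:2312.06967.

\bibitem[Se]{Se} J.-P.~Serre, appendix to K.~Lauter, \emph{Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, J. Algebraic Geom. 10 (2001).

\bibitem[To]{To} Y.~Toda, \emph{Gepner type stability conditions on graded matrix factorizations}, arXiv:1302.6293.

\bibitem[Xie]{Xie} F.~Xie, \emph{Derived categories of quintic del Pezzo fibrations}, Selecta Math. 27 (2021).

\end{thebibliography}

\end{document}
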